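# Recognizing Strict Outerconfluent Graphs in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A confluent drawing displays a graph as a crossing-free system of train tracks, in which adjacency means the existence of a smooth route. It is *strict* if each edge has exactly one route and there are no loops, and *outerconfluent* if the vertices lie on a circle around the tracks. We give a polynomial-time algorithm that finds a strict outerconfluent drawing of a graph or reports that none exists. Such an algorithm was previously known only when the circular order of the vertices is supplied. This answers a question of Eppstein, Holten, Löffler, Nöllenburg, Speckmann, and Verbeek from 2013. We also show that these graphs have logarithmic rank-width and, without assuming strictness, we characterize the triangle-free outerconfluent graphs.

## 1 Introduction

Networks are often displayed by placing their vertices on a circle and drawing their edges inside it. Only outerplanar graphs can be shown this way without crossings. The confluent drawings of Dickerson, Eppstein, Goodrich, and Meng [5] let edges share tracks, so that many dense graphs can also be drawn without crossings. Their paper offers heuristics, and observes that deciding exactly whether a drawing exists seems difficult. We solve that problem for strict drawings in a circle.

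### 1.1 Related Prior Work

Drawings whose tracks form a tree are well understood. Hui, Pelsmajer, Schaefer, and Štefankovič [12] characterized the tree-confluent graphs. Eppstein, Goodrich, and Meng [7] showed that allowing three-way junctions gives exactly the distance-hereditary graphs. Hui et al. also introduced outerconfluent graphs, and proved that the two-layer bipartite ones are the bipartite permutation graphs.

The closest work is that of Eppstein et al. [8], who introduced strict drawings. They proved that testing for a strict drawing in the plane is NP-complete, and that testing for a strict outerconfluent drawing *with a given vertex order* takes $O(n^2)$ time. They named the removal of the given order as their most pressing open problem. Förster, Ganian, Klute, and Nöllenburg [10] related the class to intersection graphs, and Eppstein [6] proved that it has unbounded clique-width but bounded twin-width. Both papers leave recognition open.

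### 1.2 Our Results

Our main result, Theorem 4, is that **strict outerconfluent graphs can be recognized and drawn in polynomial time**. The exponent is large, and we do not try to optimize it.

The algorithm is a dynamic program over cuts of rank $w=O(\log n)$. Two facts make it work for graphs with no split. First, these cuts can all be realized in one drawing, each by curves that cross only $O(w)$ tracks. Second, any $w$ vertices can appear in only $2^{O(w)}$ circular orders, which we can list without knowing a drawing.

We borrow several tools. Our hubs are the traffic circles of [5] and the marked faces of [8]. The count of sharp angles in Lemma 2 follows [8], and the minimal drawings in Lemma 13 resemble the canonical diagrams of that paper. Induced subdrawings appear in [6]. The crossing rule of Lemma 8 is used in [8, 10], and the alternating $K_{3,3}$ underlying Lemma 9(b) was noted by Klute and Nöllenburg [13].

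Section 2 gives definitions and the rank-width bound. Section 3 presents the algorithm, and Sections 4–6 prove the facts on which it rests. Section 7 treats drawings that need not be strict.

## 2 Strict Outerconfluent Drawings

A *network* is a finite plane graph in a closed disk. Its edges are called *tracks*, and its nodes are of three kinds.

- A *terminal* lies on the boundary circle and has degree at most one. Nothing else touches the circle.
- A *switch* has one *trunk* and two or more *arms*.
- A *hub* has degree at least three.

A walk is *smooth* if it passes each switch between the trunk and an arm, passes each hub between two different track ends, and passes through no terminal. A *route* is a nontrivial smooth walk between terminals. A network is a *drawing* of $G=(V,E)$ if its terminals are $V$ and distinct terminals are adjacent exactly when a route joins them. It is *strict* if no route joins a terminal to itself, at most one route leads from any terminal to any other, and every track lies on a route.

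This gives the same graphs as the usual definition [6, 8]. The tracks at a vertex can be gathered into one trunk, and a general junction can be replaced by two switches with a common trunk. Conversely, a switch or hub can be expanded into any plane tree of degree-three switches or hubs, and a degree-three hub into a triangle of switches. These operations preserve routes. A network is *cubic* if all its switches and hubs have degree three.

Two disjoint pairs of vertices *cross* if they alternate around the circle. Two disjoint sets *interleave* if they contain crossing pairs. If two disjoint connected graphs interleave, then two of their edges cross. We use the following standard fact, proved by repeatedly removing a class that is an interval.

(†) If points on a circle are divided into $p$ classes, no two of which interleave, then at most $2p$ consecutive pairs lie in different classes.

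If instead the classes are colored, and only classes of different colors are known not to interleave, there are at most $2p$ color changes. To see this, merge interleaving classes and apply (†).

**Lemma 1.** *(a) In a strict network, every smooth walk extends to a route and is a path. (b) If two smooth walks pass through a common node then, after possibly reversing one of them, each can be continued from that node along the other.*

*Proof.* (a) Routes through the first and last tracks supply the extension. A route that used a track twice in one direction could repeat the part in between, giving a second route. One that used a track in both directions could return to its start. A route visiting a switch twice uses its trunk twice. A route returning to a hub either returns by the track end by which it left, or can repeat the excursion.

(b) At a switch, orient both walks toward the trunk. At a hub, reverse the second walk if one of the two enters where the other leaves. ∎

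**Lemma 2.** *In a cubic strict network without hubs, at least $|J|/9$ tracks leave any set $J$ of switches. In particular, every strict network with $k$ terminals has $O(k)$ nodes and tracks.*

*Proof.* Keep the tracks within $J$, and cut the $\ell$ leaving tracks to stubs. By Euler's formula there are at least $(|J|-\ell)/2$ facial boundary walks, of which at most $\ell$ contain a stub. Each other one is smooth except at *cusps*, the angles between two arms. It has at least two cusps by Lemma 1(a). With exactly two, it would consist of two smooth walks between the same switches, and these would extend through the trunks to two routes with the same ends. So it has at least three. Each switch has one cusp, and hence $(|J|-\ell)/2\le \ell+|J|/3$. ∎

The *cut-rank* of $X\subseteq V$ is the rank over $\mathrm{GF}(2)$ of the adjacency matrix between $X$ and $V\setminus X$. A *hierarchy* is the family of leaf sets of the subtrees of a rooted binary tree with leaves $V$. Its *width* is the largest cut-rank of a member, and the least possible width is the *rank-width*.

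A *split* of a connected graph is a cut of rank one with at least two vertices on each side. A connected graph with at least four vertices and no split is *prime*.

**Theorem 1.** *Strict outerconfluent graphs have rank-width $O(\log n)$.*

*Proof.* Take a cubic strict drawing without hubs. Let $J_i$ be the set of switches at distance at least $i$ from the terminals. For $i\ge1$, the tracks leaving $J_{i+1}$ end in $J_i\setminus J_{i+1}$, so Lemma 2 gives $|J_{i+1}|\le 27(|J_i|-|J_{i+1}|)$. Thus every node is within distance $O(\log n)$ of a terminal.

Joining a new node to all terminals gives a planar graph of radius $O(\log n)$, which has treewidth $O(\log n)$ [15]. The network has maximum degree three, so its nodes have a binary hierarchy in which $O(\log n)$ tracks leave each set [1]. Restrict this hierarchy to $V$. Classifying routes by the first track on which they leave a set expresses the matrix of its cut as a sum of $O(\log n)$ matrices of rank at most one. ∎

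## 3 Recognition Algorithm

A *frame* is a finite set of disjoint simple curves, called *borders*, that join points of the circle and carry marked points called *ports*. The borders cut the disk into *panels*, designated alternately inside and outside. The *size* of the frame is its number of borders plus ports.

In a network, a *region for $X$* is the inside of a frame such that the inside terminals are exactly $X$, the borders avoid all nodes, and the ports are the points where borders cross tracks. By Lemma 1, the part of a strict network in one panel is itself strict when its ports are regarded as terminals.

We need three facts, proved in Sections 6, 5, and 4 respectively.

**Theorem 2.** *Let $G$ be a prime strict outerconfluent graph with a hierarchy of width $w$. Then some strict drawing of $G$ has a region $\Omega_X$ of size $O(w)$ for every $X$ in the hierarchy. The regions have disjoint borders, and are nested or disjoint as their sets are. The region $\Omega_V$ is the whole disk, and $\Omega_{\{v\}}$ contains only $v$ and an initial part of its track.*

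**Theorem 3.** *Given a prime graph $G$ and $A\subseteq V$, one can list $2^{O(|A|)}$ circular orders of $A$, in time $2^{O(|A|)}n^{O(1)}$, that include the order of $A$ in every strict drawing of $G$.*

**Lemma 3.** *In a strict outerconfluent graph, there are $O(|R|+1)$ distinct sets $N(v)\cap R$ for any $R\subseteq V$.*

Fix a hierarchy of width $w$. For each member $X\ne V$, let $A_X\subseteq X$ index a row basis of the matrix of its cut. Then $|A_X|\le w$, and for $y\notin X$ the set $N(y)\cap A_X$ determines $N(y)\cap X$.

A *piece* for $X$ consists of networks in the inside panels of a frame, whose terminals are the ports and the vertices of $X$. A *sketch* for $X$ is a strict network with $O(w)$ terminals and a region of size $O(w)$. Some of its inside terminals are labeled bijectively by $A_X$, in an order from the list of Theorem 3. A piece $P$ *fits* a sketch $S$ with the same frame if the following hold.

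1. $P$ and the inside of $S$ join the same pairs of ports.
2. Gluing $P$ to the outside of $S$ gives a strict network whose adjacencies within $X$ are those of $G$.
3. In that network, each outside terminal $q$ has neighborhood $N(y)\cap X$ in $X$, for some $y\notin X$ such that $N(y)\cap A_X$ is the neighborhood of $q$ in $A_X$ in $S$.

Suppose that $X$ has children $X_1,X_2$. A *template* for $X$ consists of three frames of size $O(w)$, two having disjoint insides contained in the inside of the third. It also has strict networks in the panels between them, all of whose terminals are ports. Inserting pieces for $X_1$ and $X_2$ into a template gives a piece for $X$. The constants in these definitions are absolute, and are chosen large enough for the proof below.

**DrawStrictOuter**($G$)
*Input.* An undirected graph $G$.
*Output.* A strict outerconfluent drawing of $G$, or failure if there is none.

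1. If $G$ has at most three vertices, draw it directly.
2. If $G$ is disconnected or has a split, recurse and combine the results.
3. Otherwise, find a hierarchy of width $w=O(\log n)$, or fail.
4. For each member $X$, from the leaves upward:
   - Form the *candidates* for $X$. For a singleton, join its vertex to one port. Otherwise, insert stored pieces for the children into templates in all possible ways.
   - If $X\neq V$, store for each sketch one candidate that fits it, if there is one.
5. Return a candidate for $V$ that is a strict drawing of $G$, or fail.

**Theorem 4.** *DrawStrictOuter is correct and runs in polynomial time.*

*Proof.* Components can be drawn side by side. Let $(X,Y)$ be a split and $xy$ an edge across it, with $x\in X$. A strict drawing of $G$ restricts to strict drawings of $G[X\cup\{y\}]$ and $G[Y\cup\{x\}]$. Conversely, given two such drawings, join the track of $y$ in the first to the track of $x$ in the second. Neither drawing has a loop, so a route uses the joined track at most once, and we obtain a strict drawing of $G$. Splits can be found in polynomial time [4], and there are $O(n)$ recursive calls. We may therefore assume that $G$ is prime.

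*Running time.* Oum and Seymour [14] find a hierarchy of width at most $3k+1$, or certify rank-width greater than $k$, in time $O(8^kn^9\log n)$. With Theorem 1 this implements Step 3.

By Lemma 2, a template or unlabeled sketch, together with the circle, is a plane map with $O(w)$ edges and constantly many bits of information per edge. There are $2^{O(w)}$ such maps, and they can be enumerated through linear-length encodings [16]. Theorem 3 allows $2^{O(w)}$ labelings of each sketch. Stored pieces have size $O(n)$. Strictness and fitting can be tested in polynomial time by counting walks in the directed graph of oriented tracks. The total time is $2^{O(w)}n^{O(1)}=n^{O(1)}$.

*Correctness.* Step 5 checks its output, so it suffices to show that a drawing is found whenever one exists. Start with the drawing $D$ of Theorem 2. Working upward, we replace the contents of each $\Omega_X$, $X\ne V$, by a stored piece, while keeping $D$ a strict drawing of $G$. When we reach $X$, the current contents $P$ of $\Omega_X$ form a candidate.

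Call the set of ports that $y\notin X$ reaches within its own panel its *port set*. Lemma 3, applied to each outside panel, shows that there are $O(w)$ port sets. Let $Q$ consist of $A_X$, one outside terminal for each nonempty port set, and the ends of one route through each port. Let $S$ be the union of the routes between members of $Q$, with nodes of degree two suppressed. This is a sketch. By Lemma 1 it contains every route of a panel that joins a port to another port or to a member of $Q$. Hence $P$ fits $S$, and the algorithm has stored some $P'$ that fits $S$.

Replace $P$ by $P'$. A route is a concatenation of routes of panels, so we can count routes, including loops, as follows.

- Between outside terminals, the counts are unchanged, by condition 1.
- Between inside terminals, they are correct by condition 2, since the outsides of $D$ and $S$ join the same ports.
- An outside terminal with a nonempty port set has the same counts to $X$ as its representative in $Q$. These are correct by conditions 2 and 3 and the choice of $A_X$.
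- An outside terminal with an empty port set has no routes to $X$, before or after.

By condition 2, every port still lies on a route, and therefore so does every track. Thus the replacement preserves the invariant. At the root, $D$ itself is a candidate. ∎

## 4 Subdrawings

Fix a strict drawing $D$, and a set $R\subseteq V$ each of whose members has a neighbor in $R$. Let $D_R$ be the union of the routes between members of $R$. The *trace* of $v\notin R$ is $N(v)\cap R$. The vertex $v$ is *active* if its trace is nonempty, and *inactive* otherwise.

### 4.1 Entries

A *tail* is a smooth walk from a terminal $v\notin R$ that meets $D_R$ only at its last node. Its last track is an *entry* of $v$, and $v$ is a *source* of that entry.

**Lemma 4.** *(a) A smooth walk with both ends in $D_R$ lies in $D_R$.*

*(b) If two tails pass through a common node outside $D_R$, each can be continued along the other.*

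*(c) Suppose a tail from $v$ to an entry $\alpha$ passes through a node of a route that avoids $D_R$. Then one end of the route is a source of $\alpha$, and the other is adjacent to $v$.*

*Proof.* If a switch is in $D_R$, so is its trunk. Hence a walk arriving at $D_R$ from outside can be continued within $D_R$ to a member of $R$. An excursion from $D_R$ would thus be part of a route between members of $R$, proving (a). Now apply Lemma 1(b). It gives (c) directly, and it gives (b) because the other orientation would contradict (a). ∎

In particular, every track outside $D_R$ that touches $D_R$ is an entry. A route between vertices outside $R$ that meets $D_R$ consists of a tail, a walk in $D_R$, and a reversed tail.

Call $R$ *closed* if no vertex has entries on two components of $D_R$. Any $k$ non-isolated vertices lie in a closed set of size at most $3k$: add a neighbor of each, and then add offending vertices, each of which reduces the number of components. Assume from now on that $R$ is closed.

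The *family* of a component consists of its terminals and the sources of its entries. By Lemma 4(b), different families do not interleave.

Each arc between consecutive terminals of a component $K$ bounds a face of $K$ in the disk, which we call a *bay*. Order the active vertices of the family along this arc, and the entries along the rest of the boundary of the bay, starting from the same terminal.

**Lemma 5.** *In a bay, the entries of each vertex are consecutive, and so are the sources of each entry. The first and last members of these intervals vary monotonically.*

*Proof.* Let $v<v'$ and $\alpha<\alpha'$. A tail from $v$ to $\alpha'$ and a tail from $v'$ to $\alpha$ must meet. By Lemma 4(b), both vertices then have both entries. All the assertions follow. ∎

### 4.2 Stretches

A *segment* is a maximal path of $D_R$ whose inner nodes have degree two in $D_R$. By Lemma 2, there are $O(|R|)$ segments.

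We arrange that all entries are at inner nodes of segments. This is automatic if $D$ is cubic. Otherwise, at each node of degree at least three in $D_R$, *slide* each maximal group of consecutive entries onto a new node of the same kind on an adjacent track of $D_R$. At a switch, use an adjacent arm. This preserves routes and creates $O(|R|)$ nodes.

Orient each segment. An entry leads *forward* or *backward* along it, or both ways if it is at a hub. We record three consequences of Lemma 1 and strictness.

- A segment extends to a route of $D_R$, so a route between sources on its opposite sides must meet $D_R$.
- A route within $D_R$ cannot leave a segment at an end and later return to it.
- On one segment, a vertex has at most one entry leading each way. If it has two entries, the backward one comes first, since otherwise it has a loop.

An active vertex is *regular* if all its entries lie on one side of one segment. Its *type* is forward, backward, or two-way, according to the directions that it can take. For a given segment, the type determines the trace. By Lemma 5, a regular vertex has one entry or two consecutive ones. So the entry sets of regular vertices of one type on one side are equal or disjoint, and are linearly ordered.

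Color $V$ red and blue. We say that $R$ *controls* the coloring if inactive vertices have no neighbors of the other color, and active vertices of equal color and trace have the same neighbors of the other color. Assume this, and mark the following nodes on each segment:

- its first and last inner nodes, and any nodes created by sliding;
- for each side and direction, the nodes of the first and last entries leading that way;
- for each side, color, and type, the nodes of the first two and the last two entry sets of regular vertices.

We allow $O(|R|)$ further marks, so there are $O(|R|)$ in all. A *stretch* is a maximal sequence of consecutive unmarked inner nodes. Its sources are the sources of its entries.

**Lemma 6.** *Every source of a stretch is regular. If a stretch has sources of both colors, then all its sources have the same type. If that type is two-way, its red sources are adjacent to all its blue sources.*

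*Proof.* An entry of a stretch lies between two other entries on its side that lead the same way. Its sources have neither of these, so they are regular by Lemma 5.

Suppose sources $x,y$ differ in both color and type. By symmetry, $x$ has forward type and $y$ can go backward. The marks give vertices $y_1,y_2,y_3$ with the side, color, and type of $y$, and with disjoint entry sets in this order. The first two sets precede the stretch and the third follows it. Then $x$ is adjacent to $y_3$, and hence, by control, to $y_1$.

The route from $x$ to $y_1$ avoids $D_R$, since $x$ can only go forward. So $x$ is on the side of $y_1$, and $y_2$ lies between them. A tail of $y_2$ must meet this route. By Lemma 4(c), its entry belongs also to $x$ or $y_1$, a contradiction.

In the two-way case, a red source can go from its entry in the stretch to a blue two-way vertex before or after the stretch. Control gives the last assertion. ∎

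### 4.3 Zones

**Lemma 7.** *If $D$ is cubic, the active vertices can be partitioned into $O(|R|)$ zones. Each zone spans an arc that otherwise contains only inactive vertices. In each zone, either (a) all vertices have the same entries, or (b) all their entries lie in one stretch.*

*Proof.* Call an entry *special* if it is at a marked node, or is first or last on its side of a stretch. There are $O(|R|)$ special entries. Divide the entries of each bay into *slots*, which are single special entries and maximal sequences of non-special entries. A slot of the second kind lies in one stretch.

Classify the active vertices by the slots of their first and last entries. By Lemma 5, this gives $O(|R|)$ intervals in the bays. A vertex with a non-special entry is regular, so it has at most two entries. Thus a class satisfies (a) if either of its two slots is special, and (b) otherwise. Finally, cut the classes wherever a member of another family intervenes. By (†), this takes $O(|R|)$ cuts. ∎

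A zone has at most three traces. By Lemma 6, a zone containing both colors has only one.

*Proof of Lemma 3.* Discard isolated vertices, enlarge $R$ to a closed set in a cubic strict drawing, color everything red, and apply Lemma 7. ∎

## 5 Some Forbidden Orders

### 5.1 Small obstructions

**Lemma 8 (crossing rule).** *In any drawing, if edges $ac$ and $bd$ cross, then $b$ is adjacent to $a$ or to $c$.*

*Proof.* Follow a route from $b$ to $d$ until it first meets a route between $a$ and $c$. It can continue smoothly along the latter in at least one direction. ∎

**Lemma 9.** *Neither of the following occurs in a strict drawing:*

*(a) an induced four-cycle whose two non-edges cross, and whose vertices have a common neighbor;*

*(b) three pairwise nonadjacent vertices that alternate with three of their common neighbors.*

*Proof.* (a) Name the cycle $a,b,c,d$ and its common neighbor $v$ so that the circular order is $a,b,v,c,d$. Take $R=\{b,c\}$, and orient its one segment toward $c$. The only entry of $a$ leads backward, and the only entry of $d$ leads forward. By Lemma 5, that of $a$ comes first. The vertex $v$ is on the other side. To reach $a$, it needs a forward entry before that of $a$. To reach $d$, it needs a backward entry after that of $d$. This gives a loop at $v$.

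(b) Let the order be $x_1,a,x_2,b,x_3,c$, with the $x_i$ pairwise nonadjacent. Take $R=\{x_1,b\}$, oriented toward $b$. The only entries of $x_2$ and $x_3$ lead forward, at switches $p_2$ and $p_3$. The route from $x_2$ to $c$ leaves the segment strictly after $p_2$ and, by Lemma 5, no later than $p_3$. So $p_2$ precedes $p_3$. The route from $x_3$ to $a$ shows the opposite. ∎

**Lemma 10.** *In any drawing of a connected graph, each component $C$ of $G-N[b]$ is a circular interval, for every vertex $b$.*

*Proof.* The set $V\setminus C$ is connected by edges that each have an end outside $N[C]$, namely the edges at $b$ and the edges at vertices of the other components. By the crossing rule, these cross no edge within $C$. So $C$ and its complement do not interleave. ∎

### 5.2 Counting orders

Let $\mathcal C$ be the family of all components in Lemma 10. We use PC-trees [11] in the following form. In polynomial time, one either finds that no circular order makes all members of $\mathcal C$ intervals, or obtains an unrooted tree $T$ with leaves $V$ whose allowed plane embeddings give exactly the orders that do. A *P-node* has degree at least three and allows every cyclic order of its edges. A *C-node* has degree at least four and allows one cyclic order and its reverse.

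The *branches* at a node are the leaf sets obtained by deleting it. Every member of $\mathcal C$ is one side of an edge of $T$, or a union of consecutive branches at a C-node. This has two consequences.

**(P1)** At a P-node, each member of $\mathcal C$ or its complement lies within one branch.

**(P2)** For distinct P-nodes $\mu,\mu'$, some member of $\mathcal C$ separates the leaves beyond $\mu$, as seen from $\mu'$, from the leaves beyond $\mu'$, as seen from $\mu$.

To see (P2), note first that an edge joining two P-nodes has a side in $\mathcal C$. Otherwise, contracting it would give additional valid orders. So suppose the path from $\mu$ to $\mu'$ contains a C-node, with branches $B,B'$ toward its ends. If no member separates $B$ from $B'$, they can be exchanged. This gives an additional valid order unless the node has degree four and $B,B'$ are opposite. In that case no member is a union of two branches, and every order at the node is valid. Both cases contradict the defining property of $T$.

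*Proof of Theorem 3.* We may assume that $G$ has a strict drawing, and return the empty list if any step or bound below fails.

The order of $A$ is determined by the cyclic orders at the nodes of the subtree of $T$ spanned by $A$. The degrees of its branching nodes sum to at most $3|A|$. It therefore suffices to list $2^{O(d)}$ possible orders for any $d$ branches at one node $\mu$. This is immediate unless $\mu$ is a P-node of degree greater than 12, as we now assume.

Let $F$ be the set of vertices with a neighbor in another branch at $\mu$. It meets every branch. Let $H$ be the complement of $G[F]$.

(∗) Two $H$-neighbors $a,c$ of a vertex $b$ that lie in different branches are $H$-adjacent.

Otherwise, $a,c$ lie in one component of $G-N[b]$, whose complement contains $b$ and a neighbor of $b$ in another branch. This contradicts (P1).

*Each component $K$ of $H$ meets at most six branches.* Suppose that $K$ meets at least three. We first show that any $a,c\in K$ in different branches are $H$-adjacent. By (∗), vertices two steps apart on a shortest path of $H$ share a branch. So a shortest path from $a$ to $c$ alternates between their branches. Likewise, a shortest path from $a$ to a third branch begins with a step to a vertex $z$ of that branch. Repeated use of (∗) makes $z$ adjacent in $H$ to every vertex of the first path, and then makes $a$ adjacent to $c$.

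It follows that two branches whose $F$-vertices all lie in $K$ would together form one side of a split. So if $K$ meets seven branches, six of them meet both $K$ and $F\setminus K$. Choosing from these two sets alternately contradicts Lemma 9(b).

Thus $H$ has at least three components. By Lemma 9(a), no two of them interleave in a strict drawing.

*A tree that determines the order.* Form the bipartite incidence graph of the branches and the components of $H$. Any proper nonempty union of its components gives a cut of rank one in $G$. Since $G$ is prime, one component contains all but at most one branch. Fix a spanning tree $I$ of this component.

For each incidence $(B,K)$, choose $x(B,K)\in B\cap K$. If $K\not\subseteq B$, choose it to have an $H$-neighbor outside $B$. Every strict drawing gives a plane embedding of $I$, as follows. Place $K$ in the convex hull of its vertices, place $B$ outside the circle beside its interval, and route each incidence through $x(B,K)$. Add a pendant edge pointing outward from each $B$. The order of these pendant edges around the tree is the order of the branches.

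Restrict to the subtree spanned by the pendant edges of the $d$ given branches. The degrees of its branching nodes sum to at most $3d$, and its nodes $K$ have degree at most six. A branch missing from $I$ costs a factor of at most $d$. It remains to list $2^{O(e)}$ cyclic orders at a node $B$ with neighbors $K_1,\dots,K_e$ in this subtree.

*The order at $B$.* Put $x_i=x(B,K_i)$, and let $y_i\notin B$ be an $H$-neighbor of $x_i$. Then $x_iy_j\in E$ exactly when $i\ne j$. We need the order of the $x_i$ together with one vertex $z\notin B$.

No component $C$ of a graph $G-N[b]$ separates three of the $x_i$ from their three $y_i$. Indeed, suppose by symmetry that it contains the three $x_i$. Then the three $y_i$ are neighbors of $b$. Number them in circular order from $b$. The edge $by_2$ crosses $x_2y_1$ or $x_2y_3$, although $x_2$ is adjacent to neither $b$ nor $y_2$. This violates the crossing rule.

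By (P2), at most two of the $x_i$ lie beyond any other P-node, as seen from $\mu$. Hence all P-nodes have degree at most three in the subtree of $T$ spanned by $z,x_1,\dots,x_e$. Each branching node of that subtree allows two cyclic orders, so there are at most $2^e$ orders to list. ∎

## 6 Cuts of Low Rank

Let $G$ be prime, and fix a strict drawing. Color a proper nonempty set $X$ of cut-rank at most $w$ red, and its complement blue.

### 6.1 Color changes on the circle

Make the drawing cubic. Choose a closed set $R$ of size $O(w)$ containing a row basis and a column basis of the cut. It controls the coloring. A *run* is a maximal monochromatic interval of a zone.

**Lemma 11.** *There are $O(w)$ runs.*

*Proof.* For a nonempty trace $\tau$, let $W_\tau$ be the set of vertices with that trace. We need only consider the $O(w)$ traces for which $W_\tau$ has both colors. Its red–blue pairs are then all edges or all non-edges, and we call $\tau$ *full* or *empty* accordingly. Throughout, $r$ denotes a member of $\tau$.

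A run that is neither first nor last in its zone lies in one $W_\tau$. It is flanked in the zone by vertices $y,y'\in W_\tau$ of the other color. Call such a run *pierced* by $t\notin W_\tau$ if $t$ has the color of the run, is adjacent to the vertices of $W_\tau$ of the other color, and is nonadjacent to some vertex of the run.

*Step 1: each zone has at most eight pierced runs.* Say that the run is red and that $t$ misses its vertex $x$. Then $t$ is active and lies outside the span of the zone. The edge $xr$ crosses $ty$ or $ty'$, so $\tau$ is full.

In a zone of kind (b), $t$ is not a source of the stretch, since by Lemma 6 all those sources lie in $W_\tau$. If the route $ty$ met $D_R$, it would arrive along the stretch from one end. As $x$ and $y$ have the same type, it could leave for $x$ instead. In a zone of kind (a), such a route could also leave for $x$, by the same entry.

So the routes $ty$ and $ty'$ both avoid $D_R$. Each tail of $x$ meets one of them, and by Lemma 4(c) every entry of $x$ is an entry of $t$. This excludes kind (b). In kind (a), $t$ has a further entry, because its trace is not $\tau$. By Lemma 5, it has the entry $\beta$ immediately before or after those of the zone.

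Suppose three red runs are pierced by sources $t_1\le t_2\le t_3$ of the same $\beta$, where $t_i$ misses $x_i$. Let $r'\in R$ be reachable through $\beta$. By strictness, $r'\notin\tau$. If the $t_i$ are distinct and $x_2$ is adjacent to both $t_1$ and $t_3$, then $t_2r'$ crosses $x_2t_1$ or $x_2t_3$, contrary to the crossing rule.

Hence some $t\in\{t_1,t_2,t_3\}$ misses vertices $x,x'$ of two different runs. It is adjacent to a blue vertex between them, so $xx'\notin E$ by the crossing rule. Now $t,x,x'$ alternate with three blue vertices of the zone, contradicting Lemma 9(b). There are two colors and two choices of $\beta$, which proves Step 1.

*Step 2: groups.* Link two vertices of $W_\tau$ of the same color if they lie in one run. Also link them if they are nonadjacent and $\tau$ is full, or adjacent and $\tau$ is empty. Call the components of this relation *groups*.

Links of different colors do not cross. For a link within a run, this holds by definition. For the others, it follows from Lemma 9(a) with common neighbor $r$ when $\tau$ is full, and from the crossing rule when $\tau$ is empty. By (†), the number of color changes within zones is at most twice the number of groups.

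By Step 1, only $O(w)$ runs are first in a zone, last in a zone, or pierced. Each meets at most three groups. Call the remaining groups *free*. It suffices to show that each trace has at most one free group of each color.

*Step 3: two free groups give a split.* Let $Z_0$ be the union of two free red groups of $W_\tau$. It is a union of runs. Let $Z$ consist of all red vertices between the flanks of each of these runs, so that $Z\setminus Z_0$ is inactive.

A vertex of $Z\setminus Z_0$ has no neighbor outside $Z$. Such a neighbor would be red and outside $R$, and their edge would cross $yr$ or $y'r$. The crossing rule would then give an inactive red vertex a blue neighbor or a neighbor in $R$.

We claim that every $t\notin Z$ is adjacent to all or none of $Z_0$. This is clear if $t$ is blue or lies in $R$, and it follows from the definition of groups if $t\in W_\tau$. Any other $t$ is adjacent to all or none of the blue vertices of $W_\tau$. In the first case it is adjacent to all of $Z_0$, since no run of $Z_0$ is pierced.

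In the second case, suppose $t$ is adjacent to $x\in Z_0$ but not to $x'\in Z_0$, and let $y,y'$ flank the run of $x$. The edge $tx$ crosses the path $y,r,y'$, so $\tau$ is full. It then also crosses the path $y,x',y'$, which contains no neighbor of $t$. This contradiction proves the claim.

Thus $(Z,V\setminus Z)$ is a split, which is impossible. ∎

A *cell* is either a single member of $R$ or the set of vertices of one run having one trace. There are $O(w)$ cells, and they contain both ends of every red–blue edge. The vertices of a cell have the same neighbors of the other color.

**Lemma 12.** *The arc spanned by each cell is monochromatic, and the color changes $O(w)$ times around the circle.*

*Proof.* Each component of the graph induced by the inactive vertices is monochromatic and has an active neighbor of its own color. Assign it to the cell of one such neighbor.

Let $x,x'$ be the ends of a red cell with at least two vertices, and let $r$ lie in their trace. A blue vertex between them would be inactive. Some blue edge would then lead from an inactive vertex of this arc to a vertex outside it, crossing $xr$ or $x'r$. The crossing rule forbids this.

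The rule also forbids a crossing between a red edge and a blue edge that each have an inactive end. Therefore cells of different colors, enlarged by their assigned components, do not interleave. Apply (†). ∎

### 6.2 Color changes in the network

Now choose a strict drawing $D$ of $G$ with the fewest faces and, subject to that, the fewest tracks. This choice does not depend on $X$. No track joins two hubs, and no track is the trunk of one switch and an arm of another, since such tracks can be contracted.

Also, no face is a triangle whose three tracks are arms at both ends. Such a triangle can be replaced by a hub joined to its three corners, suppressing any nodes of degree two. This preserves routes and removes a face.

An *angle* is a pair of consecutive tracks at a node.

**Lemma 13.** *The tracks of $D$ can be colored so that each terminal's track has the color of that terminal, and only $O(w)$ angles have two colors.*

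*Proof.* Obtain cells from a cubic expansion of $D$. Let $Q$ be a closed set for $D$, of size $O(w)$, that contains the first and last vertex of every cell. We apply Section 4 to $Q$, which controls the coloring. We may slide entries, because contracting the new tracks afterward does not increase the number of two-colored angles.

*Tracks outside $D_Q$.* Every route between a red vertex $x$ and a blue vertex $y$ meets $D_Q$. Indeed, the clockwise-first vertices of their cells are adjacent, and this pair crosses $xy$ or shares an end with it.

No entry has both a red source $x$ and a blue source $y$. Otherwise, let $q\in Q$ be reachable through it, and say that $q$ is red. Then $y$ lies strictly between the ends $y_1,y_2$ of its cell. The routes $qy_1$ and $qy_2$ lie in $D_Q$ and separate $x$ from $y$, although their tails meet outside $D_Q$.

By Lemma 4(a), a smooth walk avoiding $D_Q$ leads from the middle of any track outside $D_Q$ to a terminal. The two preceding facts show that all terminals reached in this way from one track have the same color. Give the track that color. At a node outside $D_Q$, two tracks that meet smoothly reach a common terminal, so all tracks at the node agree.

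The color of consecutive entries changes $O(w)$ times in all. To see this, map each entry to its first source, which is monotone by Lemma 5. Then use Lemma 12, and use (†) for the places where another family intervenes. Add marks at the nodes of these color changes, so that each side of a stretch has entries of only one color.

*A stretch with both colors has at most three nodes.* By Lemma 6, its sources have one type. If that type is forward or backward, two consecutive nodes could be contracted. So assume it is two-way. Since hubs are not adjacent, it suffices to show that no node $p$ other than the first and last is a switch.

Suppose that $p$ is a switch, say with a backward entry $\alpha$ of a source $x$. The next entry $\alpha'$ on that side is the forward entry of $x$, at a later switch $p'$.

The node following $p$ must be $p'$. Otherwise it has a source $y$ on the opposite side, whose backward entry precedes $p'$ and whose forward entry follows $p$. No route then joins $x$ to $y$, contrary to Lemma 6.

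The two tails of $x$ separate at a node $a$, and by Lemma 4(b) and strictness they never meet again. By Lemma 4(a), $a$ is a switch entered through its trunk. Suppose the tail to $\alpha$ has a node between $a$ and $p$, and let $b$ be the first. By minimality, $ab$ is not the trunk of $b$. So another track at $b$ leads into the rest of this tail, and some $x'\ne x$ has a tail to $\alpha$ that avoids $ab$.

The vertex $x'$ is two-way, so it also has the entry $\alpha'$. The tail to $\alpha$ from one of $x,x'$ must meet the tail to $\alpha'$ from the other. By Lemma 4(b) and uniqueness, the meeting node lies on both tails of $x$, and hence at or before $a$. Then $x'$ has a second tail to $\alpha$, through $ab$, a contradiction.

Thus $ap$ is a single track, and by symmetry so is $ap'$. The triangle $app'$ is a face, since a route through its interior would need an entry between $\alpha$ and $\alpha'$. All its tracks are arms at both ends, contrary to the choice of $D$.

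*Tracks of $D_Q$.* If a stretch has entries of only one color, give that color to all tracks at its nodes. Color terminal tracks as required, and the remaining tracks arbitrarily. Two-colored angles now occur only at $O(w)$ nodes of $D_Q$, whose degrees in $D_Q$ sum to $O(w)$. Each such angle involves a track of $D_Q$ or is a color change between consecutive entries. So there are $O(w)$ of them. ∎

### 6.3 Simultaneous regions

We use a standard property of minimum cuts. In a graph with distinguished terminals, let $U_X$ be the inclusion-minimal side of a minimum edge cut separating a terminal set $X$ from the other terminals. If $X\subseteq X'$, then $U_X\subseteq U_{X'}$. If $X,X'$ are disjoint, then so are $U_X,U_{X'}$. Both statements hold because replacing two sets by their intersection and union, or by their two differences, does not increase the total cut size.

*Proof of Theorem 2.* Take the minimal drawing $D$ above. Apply this property to the graph whose vertices are the tracks of $D$ and whose edges are its angles. By Lemma 13, we obtain nested or disjoint sets $U_X$ of tracks, one for each member of the hierarchy, each cutting $O(w)$ angles.

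At each hub, consider the maximal cyclic intervals of tracks belonging to each $U_X$. At each switch, consider the maximal linear intervals of arms. At one node, these intervals are nested or disjoint. So the node can be expanded into a cubic plane tree in which each proper interval is cut off by a single track.

In the resulting strict drawing, every $X$ can be separated from the other terminals by deleting $O(w)$ tracks. At each original node where $U_X$ cuts an angle, delete the tracks cutting off its intervals, and also the trunk if the node was a switch.

Apply the minimum-cut property again, now to the nodes of this cubic network. We obtain nested or disjoint node sets $U'_X$, each left by $O(w)$ tracks, with $U'_{\{v\}}=\{v\}$. Every component on either side of such a cut contains a terminal, since the network is connected and the cut is minimum.

Take the subgraph induced by $U'_X$, together with the boundary arcs between consecutive terminals that both belong to $X$. Let $\Omega_X$ be a thin neighborhood of this set, using thinner neighborhoods for smaller sets. Fill in all complementary components that do not touch the circle; these contain no nodes or tracks.

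The regions are nested or disjoint as required. Their borders cross each leaving track once and have one end at each color change on the circle. By Lemma 12, their sizes are $O(w)$. ∎

## 7 Some Outerconfluent Graphs

Lemmas 8 and 10 do not require strictness, and for triangle-free graphs they tell the whole story. The next theorem holds whether or not routes are required to be simple.

**Theorem 5.** *A connected triangle-free graph is outerconfluent if and only if some circular order makes every component of every $G-N[b]$ an interval. Hence triangle-free outerconfluent graphs can be recognized and drawn in polynomial time.*

*Proof.* Necessity is Lemma 10, and a PC-tree tests the condition. Conversely, such an order satisfies the crossing rule. Place the vertices generically on a circle in this order, and draw the edges as chords.

Suppose that $ac$ and $bd$ cross. Applying the rule at all four ends shows that two opposite sides of their quadrilateral are edges, say $ab$ and $cd$. Replace the crossing by a junction that joins the directions toward $a,d$ to those toward $b,c$. Every edge still has a simple route.

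We claim that a smooth walk from $s$ stays in the convex hull of $N[s]$, and always heads along a chord toward a neighbor of $s$. Suppose it is heading toward $c$ and turns toward $b$ at the junction above. If $s=d$, then $b\in N(s)$. Otherwise, triangle-freeness gives $s\neq b$ and $d\notin N(s)$.

The chord $bd$ meets the hull at the junction, and $d\notin N[s]$. So $N[s]$ has points strictly on both sides of the chord, and an edge at $s$ crosses it. The crossing rule gives $b\in N(s)$, and convexity completes the induction. Thus no route joins distinct nonadjacent vertices. ∎

## 8 Conclusions

Strict outerconfluent graphs can be recognized in polynomial time from their adjacency relation alone. In particular, the decompositions of bounded twin-width in [6] can now be computed without being given a vertex order. Finding an algorithm with a small exponent remains open. We also do not settle the recognition of outerconfluent graphs when triangles are present and strictness is dropped.
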